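\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem*{principal}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{nota}[teor]{Remark}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\e{\varepsilon}
\def\d{\partial}
\def\db{\bar\partial}
\def\ii{\mathrm{i}}
\def\m{\mathbf{m}}

\begin{document}

\title[Monomial multisummability]{Monomial multisummability of singularly perturbed differential systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that formal power series solutions of nonlinear meromorphic differential systems with any number of singular parameters are multisummable in a chain of monomials after ramifications and blow-ups, with no hypothesis on the linear part. For nondegenerate systems in which each equation carries its own monomial, no change of variables is needed if the monomials are totally ordered by divisibility, and for one parameter this condition is sharp.
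\end{abstract}

\maketitle

\section{Introduction}

Formal power series solutions of meromorphic differential equations are multisummable. This theorem of \'Ecalle was proved by Braaksma \cite{Br}, and again by Ramis and Sibuya \cite{RS}. When the equation depends on parameters it can be applied to each of their values, but it gives no control near a value where the equation degenerates. The basic examples are the doubly singular systems
$$\e^qx^{p+1}\frac{\d y}{\d x}=F(x,\e,y),\qquad F(0,0,0)=0.$$
If $\d_yF(0,0,0)$ is invertible, the formal solution is $1$-summable in the monomial $x^p\e^q$. This was proved by Canalis-Durand, Mozo-Fern\'andez and Sch\"afke \cite{CDMS}, after a study of the linear case in \cite{BM}. Carrillo and Mozo-Fern\'andez \cite{CM} described this summability by Borel and Laplace transforms, and the theory was extended to more variables \cite{Ca} and to analytic germs \cite{MS}, always with a single level.

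Without invertibility several monomials appear at once. The construction of a corresponding multisummability, able to treat general equations, was proposed in \cite[Sec. 6]{CM}; see \cite{Th,CMS} for first steps. Results with several levels in the parameter are known for particular families, e.g. \cite{LM}, but to our knowledge there has been no counterpart of Braaksma's theorem. Our main result provides one. We state it here for one parameter, leaving the definitions to Section \ref{Sum}.

\begin{principal}[Theorem \ref{main}, for one parameter]
Let $Q$ and $F$ be holomorphic at the origin, with values in $\C$ and $\C^l$. Let $\hat y=\sum_{\nu\geq1}y_\nu(\e)x^\nu$, with coefficients meromorphic at $\e=0$, be a formal solution of
$$Q(x,\e,y)\frac{\d y}{\d x}=F(x,\e,y)$$
such that $Q(x,\e,\hat y)\neq0$. After a substitution $\e=\eta^{e'}$, $x=(\eta^N\xi)^e$, the series $\hat y$ is multisummable in a chain of monomials $m_1\,|\,m_2\,|\cdots|\,m_h$ in $(\xi,\eta)$, and its sums solve the system. If the $y_\nu$ are holomorphic on a common disc, the sums have this series as $1$-Gevrey asymptotic expansion in $m_1$.
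\end{principal}

For nondegenerate systems $m_j\,x\,\d y_j/\d x=F_j(x,\e,y)$ whose monomials already form a chain, no substitution is needed and the singular directions are explicit (Theorem \ref{ordered}). In general the rescaling of $x$ cannot be avoided: any two incomparable monomials in $(x,\e)$, both divisible by $x$, give a linear system whose solution is monomially multisummable in no direction (Theorem \ref{sharp}). As an application we show that the values of $\e$ at which a divergent solution happens to converge have a finite exponent of convergence (Theorem \ref{conv}).

We follow Malgrange and Ramis \cite{MR} in describing a sum by successive approximations, and Ramis and Sibuya \cite{RS} in improving them one level at a time. We represent the approximations by functions with small $\db$, in the spirit of Dyn'kin \cite{Dy}. The new step is to integrate each equation along its own real vector field. The resulting function is not holomorphic, but its $\db$ solves a linear integral equation which forces it to be exponentially small of the next level, uniformly in the parameters. This argument does not use Braaksma's theorem, which is recovered as the case without parameters.

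Section \ref{Sum} defines multisummability in a chain of monomials and establishes its basic properties. Section \ref{Quasi} contains the passage from one level to the next, and Section \ref{Formal} the summability theorems. Applications and counterexamples are given in Section \ref{App}, and two open questions in Section \ref{Further}.

\section{Multisummability in a chain of monomials}\label{Sum}

We write $D_r$ for a disc at the origin, $D_r^*=D_r\setminus\{0\}$, and $S(d,\omega,r)$ for the sector with bisecting direction $d$, opening $\omega$ and radius $r$. All radii are at most $1$, and $\C^l$ carries the maximum norm. We put $\zeta=\log x$ and
$$\d=\frac{\d}{\d\zeta}=x\frac{\d}{\d x},\qquad \db=\frac{\d}{\d\bar\zeta}=\bar x\frac{\d}{\d\bar x}.$$
Derivatives of continuous functions are taken in the sense of distributions. When the derivatives involved are continuous, the usual chain rules hold, by mollification.

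We first recall the theory in one variable \cite{MR,Lo}. Let $\mathcal A$ be the sheaf, on the circle of directions, of holomorphic functions with an asymptotic expansion, and $\mathcal A^{\leq-k}$ the subsheaf of those that are $O(e^{-c/|x|^k})$ for some $c>0$. Let $1\leq k_1<\dots<k_s$ and put $\mathcal A^{\leq -k_{s+1}}=0$. Let $I_0$ be the circle and $I_j$ the closed arc of length $\pi/k_j$ centered at $d$. A series $\hat f$ is \textit{multisummable in direction $d$} with these levels if there are sections $f_j$ of $\mathcal A/\mathcal A^{\leq-k_{j+1}}$ on $I_j$, $0\leq j\leq s$, such that $f_0\sim\hat f$ and $f_j=f_{j-1}$ modulo $\mathcal A^{\leq-k_j}$ on $I_j$. The sum $f_s$ depends only on $\hat f$ and $d$, and not on the list of levels. It is computed by a Borel transform, \'Ecalle's accelerations and a Laplace transform.

Now let $\e=(\e_1,\dots,\e_n)$ and let $m$ be a monomial in $(x,\e)$. For $\hat f\in\C[[x,\e]]$, let $J_k\hat f$ be obtained by deleting the terms divisible by $m^k$. Following \cite{CDMS,Ca}, $\hat f$ is \textit{$1$-Gevrey in $m$} if the $J_k\hat f$ converge on a common polydisc and $|J_{k+1}\hat f-J_k\hat f|\leq CA^kk!|m|^k$ there. A function $f$ has $\hat f$ as \textit{$1$-Gevrey expansion in $m$} if moreover $|f-J_k\hat f|\leq CA^kk!|m|^k$. If such an $f$ is holomorphic on a monomial sector $|\arg m-d|<\pi/2+\delta$ near the origin, then $\hat f$ is \textit{$1$-summable in $m$ in direction $d$}.

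A \textit{chain} is a list $\m=(m_1,\dots,m_h)$ of distinct monomials $m_j=x^{p_j}\e^{q_j}$, with $p_j\geq1$ and $q_j\in\N^n$, each dividing the next. A \textit{direction} is a point $\theta=(\theta_0,\dots,\theta_n)$ of $(\R/2\pi\Z)^{n+1}$, and $\arg m(\theta)$ is the argument of a monomial $m$ when $(x,\e)$ has arguments $\theta$. A \textit{wall} is a set $\{\arg m(\theta)=\text{const}\}$, for any monomial $m\neq1$. Given $\theta$ and $r,\delta>0$, put
$$V=\prod_{k=1}^nS(\theta_k,\delta,r),\qquad S_0=D_r^*,\qquad S_j=S(\theta_0,\pi/p_j+\delta,r).$$

\begin{defi}\label{defsum}
Let $\hat f=\sum f_\nu(\e)x^\nu$ have coefficients meromorphic at $\e=0$. It is \textit{$\m$-summable in direction $\theta$} if there are $r,\delta,c,C>0$ with the following properties. The $f_\nu$ extend holomorphically to $V$. For each $\e\in V$ there are functions $u_j$ on $S_j$, $0\leq j\leq h$, with $u_j$ and $\db u_j$ continuous and $|u_j|\leq C$, such that $u_0\sim\hat f(\cdot,\e)$ as $x\to0$, $\db u_h=0$, and for $1\leq j\leq h$
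\begin{equation}\label{defineq}
|\db u_{j-1}|\leq Ce^{-c/|m_j|}\ \text{ on }S_{j-1},\qquad |u_j-u_{j-1}|\leq Ce^{-c/|m_j|}\ \text{ on }S_j.
\end{equation}
The \textit{sum} is the function $f=u_h$ on $S_h\times V$. The series is \textit{$\m$-summable} if this holds for all $\theta$ outside finitely many walls. Vectors are treated componentwise.
\end{defi}

\begin{prop}\label{props}
Let $\hat f$ be $\m$-summable in direction $\theta$, with sum $f$.
\begin{enumerate}
\item For each $\e\in V$, $f(\cdot,\e)$ is the classical multisum of $\hat f(\cdot,\e)$ in direction $\theta_0$. In particular the sum is unique.
\item $f$ is bounded and holomorphic on $S_h\times V$.
\item $\m$-summability in direction $\theta$ is preserved by sums and products, and summation commutes with them. Convergent series have their usual sum.
\item Assume that the $f_\nu$ are holomorphic on a common polydisc, and that $\hat f$ is $\m$-summable outside finitely many walls of the form $\{\arg m_j=\mathrm{const}\}$. Then $\hat f$ is $1$-Gevrey in $m_1$, and it is the $1$-Gevrey expansion of $f$ in $m_1$.
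\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose $\db u=O(e^{-c/|x|^p})$ on a narrow sector with bisecting direction $d$. Let $\psi=\exp(-\frac c2(xe^{-\ii d})^{-p})$ and let $\mathcal C$ be the Cauchy transform over the sector. Then $u-\psi\,\mathcal C(\psi^{-1}\d u/\d\bar x)$ is holomorphic and differs from $u$ by $O(|\psi|)$. Hence $u_{j-1}$ defines a section of $\mathcal A/\mathcal A^{\leq-p_j}$. Discarding the $u_j$ with $p_j=p_{j+1}$ leaves the data of the classical definition.

(2) For $|x|<r/4$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{CP}
u_0(x)-\sum_{\nu<N}f_\nu x^\nu=x^N\left[\frac1{2\pi\ii}\int_{|t|=r/2}\frac{u_0(t)\,dt}{t^N(t-x)}-\frac1\pi\iint_{|t|<r/2}\frac{\d u_0/\d\bar t}{t^N(t-x)}\,dA\right],
\end{equation}
and $f_N$ is the value of the bracket at $x=0$. Consider the Banach space of tuples $(u_0,\dots,u_h)$ as in Definition \ref{defsum}, with $x^{p_j}$ in place of $m_j$, normed by the best constant $C$. By (\ref{CP}) the $f_\nu$ are continuous linear forms on it. Let $\mathcal X$ be the quotient by their common kernel. By (1), evaluation of $u_h$ at a point is well defined on $\mathcal X$. Our data give a bounded map $V\to\mathcal X$ whose compositions with the separating family $(f_\nu)$ are holomorphic. Any such map is holomorphic in each variable \cite[Thm. 3.1]{AN}. So $f$ is bounded and separately holomorphic, hence holomorphic.

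(3) Add or multiply the functions $u_j$. For a convergent series take all $u_j$ equal.

(4) Write $z=(x,\e)$, $m=m_1=z^\alpha$ and $p=p_1$. By (\ref{defineq}) and (\ref{CP}),
$$|f_Nx^N|+\Big|u_0-\sum_{\nu<N}f_\nu x^\nu\Big|\leq C\big(A(|x|^p+N|m|)\big)^{N/p}.$$
Every $(\theta_1,\dots,\theta_n)$ can be completed to a direction off the walls. By compactness this bound holds for all small $\e$ with nonzero entries, and the bound on $f_N$ extends by continuity. Choose $\rho>0$ and $0<b\leq(2\rho)^{|\alpha|}$ such that the right side is at most $C2^{-N}$ when $|z|\leq2\rho$ and $N|m|\leq b$. By Cauchy's inequalities, each term $c_\beta z^\beta$ of $f_\nu x^\nu$ is at most $C2^{-\nu}$ when $|z|\leq2\rho$ and $\nu|m|\leq b$.

Let $B=2^{|\alpha|}/b$ and $k\geq1$, and let $|z|<\rho$ with nonzero entries. We claim that
$$|c_\beta z^\beta|\leq C2^{-\nu-|\beta|}(B\nu|m|)^k$$
in two cases: (i) $m^k\,|\,z^\beta$ and $B\nu|m|\leq1$; (ii) $m^k\nmid z^\beta$ and $B\nu|m|>1$. Indeed, move from $2z$ to a point $z'$ with $|z'|\leq2\rho$ and $\nu|m(z')|=b$. In case (i) do so by increasing moduli, and in case (ii) by decreasing a coordinate with $\beta_i<k\alpha_i$. Both times $|(2z)^\beta|\leq|z'^\beta|\,|m(2z)/m(z')|^k$, which is the claim.

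Let $N$ be the least integer with $BN|m|>1$. Then $\sum_{\nu<N}f_\nu x^\nu-J_k\hat f$ consists of the terms (i) minus the terms (ii), while $u_0-\sum_{\nu<N}f_\nu x^\nu=O(2^{-N})$. Thus $J_k\hat f$ converges for $|z|<\rho$, and
$$|u_0-J_k\hat f|\leq C'\sum_{\nu\geq1}2^{-\nu}(B\nu|m|)^k\leq C''A'^kk!|m|^k.$$
Subtracting two consecutive inequalities shows that $\hat f$ is $1$-Gevrey in $m$. Finally $f-u_0=O(e^{-c/|m|})$.
\end{proof}

Fix from now on a smooth function $\psi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\begin{nota}\label{onelevel}
For $h=1$ we recover monomial summability. A series with coefficients holomorphic on a common polydisc is $1$-summable in $m$ in direction $d$ if and only if it is $(m)$-summable in all directions $\theta$ with $\arg m(\theta)=d$. If it is $1$-summable, take its sum for $u_1$, and $u_0=\sum_k\psi(Bk|m|)(J_{k+1}\hat f-J_k\hat f)$ with $B$ large. Conversely, the proof of (4) needs only these directions, and by compactness and Watson's lemma the sums glue on a monomial sector of opening larger than $\pi$.
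\end{nota}

\section{Quasi-solutions}\label{Quasi}

In this section $\m$ is a chain and $m_0=\e^{q_0}$ is a monomial, possibly $1$, such that $xm_0\,|\,m_1$. We consider a system
\begin{equation}\label{prep}
m_{(i)}\,\d y_i=F_i(x,\e,y),\qquad m_{(i)}\in\{m_0,m_1,\dots,m_h\},\quad 1\leq i\leq l,
\end{equation}
with $F$ holomorphic at the origin, and a direction $\theta$. For each $i$ with $m_{(i)}\neq m_0$ we assume
\begin{equation}\label{hyp}
\lambda_i:=\frac{\d F_i}{\d y_i}(0)\neq0,\qquad \frac{\d F_i}{\d y_k}(0)=0\ \text{ for }k<i,\qquad \arg m_{(i)}(\theta)\neq\arg\lambda_i.
\end{equation}
Nothing is assumed on the equations with $m_{(i)}=m_0$.

For $m_{(i)}\neq m_0$ let $\alpha_i\in(0,2\pi)$ be the argument of $\lambda_i/m_{(i)}(e^{\ii\theta_0},\e)$. If $V$ is narrow enough, there is $\gamma\in(0,1]$ such that $\sin(\alpha_i/2)\geq\gamma$ on $V$. Replacing $y_k$ by $s^ky_k$ with $s$ small, we may suppose that on a fixed closed polydisc
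\begin{equation}\label{small}
\|\d_y(y_i-F_i/\lambda_i)\|\leq\gamma/8\qquad\text{if }m_{(i)}\neq m_0.
\end{equation}
Let $K\geq1$ bound $\|\d_yF\|$ on that polydisc. \textit{All constants below, including those in the symbol $O$, are independent of $\e\in V$.}

\begin{defi}
Let $S$ be a sector or a punctured disc. An \textit{$m$-solution} on $S\times V$ is a family of $C^1$ maps $u:S\to\C^l$, indexed by $\e\in V$, such that for some $c>0$
$$u=O(|x|),\qquad \db u=O(e^{-c/|m|}),\qquad m_{(i)}\d u_i-F_i(x,\e,u)=O(e^{-c/|m|}).$$
It is a \textit{$0$-solution} if $u=O(|x|)$ and the last two expressions vanish. No regularity in $\e$ is required.
\end{defi}

\begin{lema}\label{start}
Let $\hat y=\sum_{\nu\geq1}y_\nu x^\nu$ be a formal solution of (\ref{prep}) with
\begin{equation}\label{gev}
|y_\nu(\e)|\leq CA^\nu\nu!\,|m_0|^\nu\qquad\text{on }V.
\end{equation}
Then for some $r>0$ there is an $xm_0$-solution $u$ on $D_r^*\times V$ with $u\sim\hat y$ as $x\to0$.
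\end{lema}

\begin{proof}
Put $N=1/(16A|xm_0|)$ and $u=\sum\psi(\nu/N)y_\nu x^\nu$. For $\nu\leq2N$ and $|t|\leq2|x|$ we have
$$|y_\nu t^\nu|\leq C(2A\nu|xm_0|)^\nu,\qquad 2A\nu|xm_0|\leq1/4.$$
Hence $u=O(|x|)$ and $u\sim\hat y$. Fix $x$ and let $P(t)=\sum_{\nu\leq N}y_\nu t^\nu$. At the point $x$, the quantities $u-P$, $\d u-\d P$ and $\db u$ are $O(2^{-N})$. The function $m_{(i)}\d P_i-F_i(t,\e,P)$ is holomorphic and $O(1)$ on $|t|\leq2|x|$, and it vanishes at $0$ to order larger than $N$. By Schwarz's lemma it is $O(2^{-N})$ at $t=x$.
\end{proof}

Consider the sequence $xm_0,m_1,\dots,m_h,0$, omitting the first term if it equals $m_1$. Let $m=ax^p$ and $m'=a'x^{p'}$ be consecutive terms. There are two cases.
\begin{enumerate}
\item[(A)] If $m=xm_0\neq m_1$, a \textit{suitable} domain is a punctured disc.
\item[(B)] If $m\in\m$, a \textit{suitable} domain is a sector bisected by $\theta_0$ of opening larger than $\pi/p$.
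\end{enumerate}

\begin{prop}\label{step}
Let $u$ be an $m$-solution on $S\times V$, with $S$ suitable. After shrinking $V$ and replacing $S$ by a smaller suitable domain, there is an $m'$-solution $y$ on $S\times V$ such that $y-u=O(e^{-c/|m|})$ for some $c>0$.
\end{prop}

\begin{proof}
Call $i$ \textit{slow} if $m_{(i)}$ is a proper divisor of $m$, \textit{critical} if $m_{(i)}=m$, and \textit{fast} otherwise. For fast indices $|m_{(i)}|\leq|m'|\leq|m|$. There are no critical indices in case (A), and no fast ones if $m'=0$. Decrease the constant $c$ attached to $u$ so that $cp\leq\gamma|\lambda_i|/4$ for all $\lambda_i$, and put $E=e^{-c/|m|}$.

\textit{Step 1. The domain.} Let $X=(xe^{-\ii\theta_0})^{-p}$ and let $R$ be large. We define closed convex sets $0\in K_0\subset K_1$ in the $X$-plane. In case (A), where $p=1$, they are the discs of radii $R$ and $2R$. In case (B) put
$$\Sigma_\delta=\{0\}\cup\{|\arg X|\leq\pi/2-\delta\},\qquad K_0=R-\Sigma_\delta,\qquad K_1=2R-\Sigma_{\delta/2},$$
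with $\delta$ small and $\sin\delta\leq\gamma$. In this case the complement of $K_0$ lies in $\{|\arg X|<\pi/2+\delta,\ |X|>R\cos\delta\}$. So in both cases $\Omega=\C\setminus K_0$ is identified with a subset of $S$, on which $|x|$ is small when $R$ is large.

The distance from $X$ to $K_0$ or to $K_1$ does not decrease under the dilations $X\mapsto tX$, $t\geq1$. In case (B) it does not decrease under translations by $\Sigma_\delta$ either. We put $\varrho=\operatorname{dist}(X,K_1)$, so that $\varrho\leq|X|$.

In the metric $|d\zeta|=|dX|/(p|X|)$, the distance $d_0$ from $K_0$ to $\C\setminus K_1$ is positive and independent of $R$. Choose a smooth $\chi:\Omega\to[0,1]$, with $\db\chi=O(1)$, equal to $1$ outside $K_1$ and to $0$ within distance $d_0/2$ of $K_0$.

\textit{Step 2. Flows and weights.} Define
$$
\begin{array}{lll}
\kappa_i=0,&b_i=-1,&\text{if $i$ is slow},\\
\kappa_i=e^{\ii(\alpha_i-\pi)/2},\quad&b_i=\kappa_im_{(i)}/\lambda_i,\quad&\text{if $i$ is critical},\\
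\kappa_i=1,&b_i=m_{(i)}/\lambda_i,&\text{if $i$ is fast}.
\end{array}
$$
Then $\operatorname{Re}\kappa_i\geq\gamma$ unless $i$ is slow. Let $Z_i=b_i\d+\bar b_i\db$, a real vector field, and let $\Phi_s=\Phi_s^i$ be its flow, given by $\dot\zeta=b_i$. Each $\Phi_s$ is holomorphic in $\zeta$; we write $\Phi_s'$ for its derivative. Put $G_i(y)=\kappa_iy_i-b_iF_i(x,\e,y)/m_{(i)}$. For any $C^1$ map $y$,
\begin{equation}\label{ident}
Z_iy_i-\kappa_iy_i+G_i(y)=\frac{b_i}{m_{(i)}}\big(m_{(i)}\d y_i-F_i(x,\e,y)\big)+\bar b_i\,\db y_i.
\end{equation}
Moreover $\|\d_yG_i\|\leq\ell_i$, where $\ell_i=K/|m_{(i)}|$ for slow $i$ and $\ell_i=\gamma/8$ otherwise, by (\ref{small}).

For slow $i$ the flow is $X\mapsto e^{ps}X$. For critical $i$, $\dot X=-pXb_i$ is constant, with argument $(\pi-\alpha_i)/2$, so it belongs to $\Sigma_\delta$. These flows stay in $\Omega$ for all $s\geq0$ and do not decrease $\varrho$. For them we set $\tau_i=\infty$.

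For fast $i$ we set $\tau_i=\tau=c_0/|m'|$. The speed is at most $|m'|/|\lambda_i|$, and $|m'|$ varies by a bounded factor on $\zeta$-discs of radius $d_0/4$. So for small $c_0>0$, an orbit starting in the support of $\chi$ moves less than $d_0/4$ in time $2\tau$, and stays in $\Omega$.

If $m'=0$ put $W=1$. Otherwise put
$$W=\exp\big(-c'\varrho^{p'/p}/|a'|\big),$$
where $0<c'\leq c_0/4$ and $c'p'\leq\gamma|\lambda_i|/4$ for all $\lambda_i$. Since $|X|^{p'/p}/|a'|=1/|m'|$, we have
\begin{equation}\label{W}
W=1\ \text{ on }K_1\cap\Omega,\qquad W\geq e^{-\tau/4}\ \text{ on }\Omega.
\end{equation}
We claim that if $R$ is large and the radius of $V$ is small, then
\begin{equation}\label{key}
\int_0^{\tau_i}|e^{-\kappa_is}|\,(\ell_iw)\circ\Phi_s\,\max\{1,|\Phi_s'|\}\,ds\leq\frac w2\qquad\text{for }w=E\text{ and }w=EW.
\end{equation}
For fast $i$ this is meant on the support of $\chi$.

Suppose $i$ is not slow. Then $|Z_i(c/|m|)|\leq cp|b_i/m|\leq\gamma/4$, so $E\circ\Phi_s\leq e^{\gamma s/4}E$. For large $R$ we have $|\d b_i|\leq\gamma/4$, so $|\Phi_s'|\leq e^{\gamma s/4}$. Also $W\circ\Phi_s\leq e^{\gamma s/4}W$. This is clear for critical $i$. For fast $i$ we have $|\dot\varrho|\leq p|X||b_i|$ along orbits, so $\log W$ varies with speed at most $c'p'|b_i/m'|\leq\gamma/4$. The integral in (\ref{key}) is therefore at most $\frac\gamma8w\int_0^\infty e^{-\gamma s/4}ds=w/2$.

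Suppose $i$ is slow. Then $\Phi_s'=1$, $W\circ\Phi_s\leq W$, and $\frac d{ds}E\circ\Phi_s=-cp\,(E/|m|)\circ\Phi_s$. The integral is at most $\frac K{cp}\sup|m/m_{(i)}|\cdot w$. The monomial $m/m_{(i)}$ is not constant, so its supremum is as small as we wish. This proves (\ref{key}).

\textit{Step 3. The fixed point.} For a continuous map $y$ put
$$I_i(\zeta,t)=e^{-\kappa_it}\,u_i\circ\Phi_t+\int_0^te^{-\kappa_is}\,G_i(y)\circ\Phi_s\,ds,\qquad H_i=Z_iu_i-\kappa_iu_i+G_i(y).$$
Direct differentiation, using $\Phi_s\circ\Phi_t=\Phi_{s+t}$, gives
\begin{equation}\label{dI}
I_i(\zeta,0)=u_i,\qquad \frac{\d I_i}{\d t}=e^{-\kappa_it}H_i\circ\Phi_t,\qquad Z_iI_i=\kappa_iI_i-G_i(y)+\frac{\d I_i}{\d t}.
\end{equation}
Define
$$\mathcal T_iy=\begin{cases}\lim_{t\to\infty}I_i(\zeta,t),&i\text{ slow or critical},\\ (1-\chi)u_i+\chi\,I_i(\zeta,\tau(\zeta)),&i\text{ fast}.\end{cases}$$
Write $\|v\|_w=\sup_\Omega|v|/w$. For $y=u$, (\ref{ident}) gives $H_i=O(\ell_iE)$. By (\ref{dI}) and (\ref{key}), $\|\mathcal Tu-u\|_E\leq C_1$ with $C_1$ independent of $R$. Let $\mathcal B$ be the set of continuous $y$ with $\|y-u\|_E\leq2C_1$. For large $R$ these maps take values in our fixed polydisc, and they still satisfy $H_i=O(\ell_iE)$. By (\ref{key}), $\mathcal T$ is a contraction of $\mathcal B$ with ratio $1/2$. Its fixed point $y=\lim\mathcal T^ku$ satisfies $y-u=O(E)$, and thus $y=O(|x|)$.

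\textit{Step 4. The estimate of $\db y$.} Let $v\in\mathcal B$ have $\db v$ continuous and $\|\db v\|_E<\infty$. Since $G_i$ and $\Phi_s$ are holomorphic,
$$\db(\mathcal Tv)=L_v(\db v)+B_v,\qquad (L_v\omega)_i=\chi_i\int_0^{\tau_i}e^{-\kappa_is}\,\big(\d_yG_i(v)\,\omega\big)\circ\Phi_s\ \overline{\Phi_s'}\,ds,$$
where $\chi_i=\chi$ for fast $i$ and $\chi_i=1$ otherwise. For slow and critical $i$ we have $(B_v)_i=0$, because $e^{-\kappa_it}(\db u_i)\circ\Phi_t\,\overline{\Phi_t'}\to0$ locally uniformly. For fast $i$, with $I_i$ and $H_i$ formed from $v$,
\begin{align*}
(B_v)_i={}&(1-\chi)\db u_i+\db\chi\,\big(I_i(\zeta,\tau)-u_i\big)\\
&+\chi e^{-\tau}\Big((\db u_i)\circ\Phi_\tau\,\overline{\Phi_\tau'}+\db\tau\cdot H_i\circ\Phi_\tau\Big).
\end{align*}
The first line is $O(E)$ and vanishes outside $K_1$. The second is $O((1+\tau)e^{-\tau/2}E)$, by the bounds of Step 2 and $\db\tau=O(\tau)$. Hence (\ref{W}) gives $\|B_v\|_{EW}=O(1)$.

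By (\ref{key}), $L_v$ has norm at most $1/2$ for both weights $E$ and $EW$. Therefore
$$\omega=\sum_{k\geq0}L_y^kB_y$$
is continuous, solves $\omega=L_y\omega+B_y$, and is $O(EW)$. In the norm $\|\cdot\|_E$, the formulas show that $L_v$ and $B_v$ are Lipschitz functions of $v\in\mathcal B$. So $\omega_k=\db(\mathcal T^ku)$ satisfies
$$\|\omega_{k+1}-\omega\|_E\leq\tfrac12\|\omega_k-\omega\|_E+O(2^{-k}),\qquad\|\omega_0\|_E<\infty.$$
It follows that $\omega_k\to\omega$, and $\db y=\omega=O(EW)$. If $m'=0$ then $B_y=0$ and $\db y=0$.

\textit{Step 5. Conclusion.} We work outside $K_1$, where $\chi=1$. By (\ref{dI}), $Z_iy_i-\kappa_iy_i+G_i(y)$ vanishes for slow and critical $i$. For fast $i$ it equals $(1+Z_i\tau)e^{-\tau}H_i\circ\Phi_\tau$, which is $O(EW)$ because $Z_i\tau=O(1)$. Thus $Z_iy_i$ and $\db y_i$ are continuous, and since $b_i\neq0$ the map $y$ is $C^1$. Now (\ref{ident}) gives
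$$m_{(i)}\d y_i-F_i(x,\e,y)=O(EW),$$
and this expression vanishes if $m'=0$. Finally, let $R'$ be large and restrict to $|X|>R'$, adding the condition $|\arg X|<\pi/2+\delta/4$ in case (B). This is a suitable domain on which $\varrho/|X|$ is bounded below. If $m'\neq0$, then $W\leq e^{-c''/|m'|}$ there, for some $c''>0$.
\end{proof}

\section{Multisummability of formal solutions}\label{Formal}

Iterating Proposition \ref{step} produces the data of Definition \ref{defsum}.

\begin{prop}\label{core}
Let $\hat y=\sum_{\nu\geq1}y_\nu x^\nu$ be a formal solution of (\ref{prep}) whose coefficients extend holomorphically to $V$. If (\ref{hyp}) and (\ref{gev}) hold, then $\hat y$ is $\m$-summable in direction $\theta$ and its sum solves (\ref{prep}).
\end{prop}

\begin{proof}
Lemma \ref{start}, followed by case (A) if $xm_0\neq m_1$, gives an $m_1$-solution $u_0\sim\hat y$ on a punctured disc. Put $m_{h+1}=0$. For $j=1,\dots,h$, restrict $u_{j-1}$ to a sector of opening larger than $\pi/p_j$, which is possible because the $p_j$ do not decrease. Case (B) gives an $m_{j+1}$-solution $u_j$ with $u_j-u_{j-1}=O(e^{-c/|m_j|})$.
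\end{proof}

The rough estimate (\ref{gev}) will come from a majorant argument of Maillet type.

\begin{lema}\label{maillet}
Let $U$ be a subset of a small polydisc in $\C^n$. Consider a system
$$\operatorname{diag}(m_{(i)})\,\d y=A(\e)y+H(x,\e,y).$$
Here each monomial $m_{(i)}$ is $1$ or is divisible by $x$, $A$ is any matrix function on $U$, and $H=O(|x|+|y|^2)$ is holomorphic at the origin. Let $P$ be the diagonal projector on the indices with $m_{(i)}=1$. Let $\sum_{\nu\geq1}y_\nu x^\nu$ be a formal solution for each $\e\in U$. Assume that on $U$ the $y_\nu$ with $\nu<\nu_0$ are bounded, and $\|(\nu P-A)^{-1}\|\leq K$ for $\nu\geq\nu_0$. Then $\sup_U|y_\nu|\leq CB^\nu\nu!$ for some $C,B>0$.
\end{lema}

\begin{proof}
Write $\operatorname{diag}(m_{(i)})=P+\sum_{p=1}^{\bar p}x^pP_p(\e)$, where $\|P_p\|\leq1$. Comparing coefficients gives
\begin{equation}\label{rec}
(\nu P-A)y_\nu=[x^\nu]H(x,\e,\hat y)-\sum_{p<\nu}(\nu-p)P_p\,y_{\nu-p}.
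\end{equation}
Let $\bar H(x,Y)$ be a convergent majorant of $H$, uniform in $\e$, with $\bar H(0,Y)=O(Y^2)$. Since $\nu_1!\cdots\nu_k!\leq(\nu_1+\dots+\nu_k)!$, the series $Y=\sum\sup_U|y_\nu|\,x^\nu/\nu!$ is majorized by
$$Y_0(x)+K\bar H(x,Y)+K(x+\dots+x^{\bar p})Y,$$
where $Y_0$ is a polynomial without constant term. Each coefficient of this expression involves only earlier coefficients of $Y$. So $Y$ is majorized by the solution of the corresponding equation, which converges by the implicit function theorem.
\end{proof}

We first treat systems divided into blocks $\mathbf y_1,\dots,\mathbf y_h$,
\begin{equation}\label{blocks}
m_j\,x\frac{\d\mathbf y_j}{\d x}=\mathbf F_j(x,\e,y),\qquad j=1,\dots,h,\qquad F(0)=0,
\end{equation}
with $F$ holomorphic at the origin. Let $A=\d_yF(0)=(A_{jk})$, and assume that the submatrices $(A_{jk})_{j,k\geq s}$ are invertible for $s=1,\dots,h$. Gaussian elimination gives $A=UL$, where $L$ is block lower triangular with identity diagonal blocks, and $U$ is block upper triangular with invertible diagonal blocks $\Lambda_1,\dots,\Lambda_h$.

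\begin{teor}\label{ordered}
If $\m$ is a chain, then (\ref{blocks}) has a unique solution $\hat y\in\C[[x,\e]]^l$ without constant term. It is $1$-Gevrey in $m_1$. It is $\m$-summable outside the walls $\arg m_j(\theta)=\arg\lambda$, where $\lambda$ is an eigenvalue of $\Lambda_j$, and its sums solve (\ref{blocks}).
\end{teor}

\begin{proof}
Let $M=\operatorname{diag}(m_jI)$ and $w=Ly$. Then $M\d w=(MLM^{-1})F(x,\e,L^{-1}w)$. Because $\m$ is a chain, $MLM^{-1}$ is holomorphic and equals $I$ at the origin. So the new linear part is $U$, and a constant block diagonal change makes it upper triangular. Now (\ref{hyp}) holds off the stated walls.

The coefficient of $x^0$ is holomorphic by the implicit function theorem, and we remove it by a translation. The other coefficients are determined by (\ref{rec}) with $P=0$, and are holomorphic on a common polydisc. Lemma \ref{maillet} gives (\ref{gev}) with $m_0=1$. Apply Propositions \ref{core} and \ref{props}(4).
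\end{proof}

By Remark \ref{onelevel}, the case $h=1$ is the theorem of \cite{CDMS}. We now drop all hypotheses on the linear part. An \textit{alteration} of a polydisc $D\subset\C^n$ is a proper surjective holomorphic map from a manifold to $D$ which is a local isomorphism on a dense open set.

\begin{teor}\label{main}
Let $Q$ and $F$ be holomorphic at the origin of $\C\times\C^n\times\C^l$, with values in $\C$ and $\C^l$, and let $g\in\C\{\e\}\setminus\{0\}$. Let $\hat y=\sum_{\nu\geq1}y_\nu x^\nu$, with $y_\nu\in\C\{\e\}[1/g]^l$, be a formal solution of
$$Q(x,\e,y)\frac{\d y}{\d x}=F(x,\e,y)$$
such that $Q(x,\e,\hat y)\neq0$. Then there are $e\geq1$ and an alteration $\sigma$ of a polydisc at $\e=0$ with the following property. At each point of $\sigma^{-1}(0)$ there are local coordinates $\eta$, an integer $N$ and a chain $\m$ of monomials in $(\xi,\eta)$ such that:
\begin{enumerate}
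\item After the substitution $\e=\sigma(\eta)$, $x=\big((\eta_1\cdots\eta_n)^N\xi\big)^e$, the series $\hat y$ is $\m$-summable and its sums solve the system.
\item If the $y_\nu$ are holomorphic on a common polydisc, then all the walls have the form $\{\arg m_j=\mathrm{const}\}$, and the transformed series is the $1$-Gevrey expansion in $m_1$ of its sums.
\end{enumerate}
For $n=1$ one can take $\sigma(\eta)=\eta^{e'}$.
\end{teor}

\begin{proof}
\textit{Step 1. Formal reduction.} This is the usual preparation \cite{Br,RS}, carried out over the fraction field $\mathcal K$ of $\C\{\e\}$. Put $\Psi=xF/Q$ and $A=\d_y\Psi(x,\e,\hat y)$, a matrix over $\mathcal K((x))$. The Hukuhara--Turrittin theorem holds over any field of characteristic zero \cite{Le}. It gives a finite extension $\mathcal L$ of $\mathcal K$, a ramification $x=t^e$ and $\hat T\in GL_l(\mathcal L((t)))$ such that
\begin{equation}\label{HT}
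\hat T^{-1}\big(eA\hat T-t\d_t\hat T\big)=\Lambda+\Theta.
\end{equation}
Here $\Lambda$ is diagonal with entries $\Lambda_i\in t^{-1}\mathcal L[t^{-1}]$, and $\Theta$ is a Jordan matrix over $\mathcal L$ commuting with $\Lambda$. A long enough truncation $T$ of $\hat T$ satisfies (\ref{HT}) up to $O(t)$.

Let $M$ be large and write $\hat y=y^*+t^{2M}\hat z$, with $y^*$ a polynomial of degree less than $2M$. Substitute $y=y^*+t^MTw$. The matrices $t^MT$ and $t^MT^{-1}$ have positive order in $t$, and $\hat y$ corresponds to $\hat w=t^MT^{-1}\hat z$. Since $y-\hat y$ has order at least $M-O(1)$, the series $Q(t^e,\e,y^*+t^MTw)$ has the same leading term as $Q(t^e,\e,\hat y)$.

Expand $\Psi$ at $\hat y$. The nonlinear terms and the terms containing $\hat z$ have order at least $2M-O(1)$. After multiplication by $t^{-M}T^{-1}$ they still have positive order. So the system becomes
\begin{equation}\label{red}
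t\d_tw=(\Lambda+\Theta-MI)w+H,\qquad H\in t\,\mathcal L[w][[t]]^l,
\end{equation}
where explicitly
\begin{equation}\label{H}
H=t^{-M}T^{-1}\big(e\Psi(t^e,\e,y^*+t^MTw)-t\d_ty^*\big)-\big(T^{-1}t\d_tT+\Lambda+\Theta\big)w.
\end{equation}

\textit{Step 2. Monomialization of the coefficients.} Consider the following finitely many elements of $\mathcal L$: $1$, $g$, the coefficients of $y^*$, $T$, $\Lambda$ and $\Theta-MI$, the leading coefficients of $\det T$ and $Q(t^e,\e,\hat y)$, and the differences of any two of these.

Write $\mathcal L=\mathcal K(\vartheta)$ with $\vartheta$ integral over $\C\{\e\}$. Its minimal polynomial defines a finite branched cover of a polydisc, on which our elements are quotients of holomorphic functions. Apply Hironaka's theorem (see \cite{BiM2}) to desingularize this cover and give the nonzero numerators and denominators normal crossings. We obtain an alteration $\sigma$. At each point of $\sigma^{-1}(0)$ the field $\mathcal L$ embeds in the field of meromorphic germs, and in suitable coordinates $\eta$ each nonzero element of our list is a unit times $\eta^\beta$, with $\beta\in\Z^n$. Since the differences were included, the exponents of the original elements are totally ordered componentwise \cite[Lemma 4.7]{BiM}. For $n=1$, Puiseux's theorem shows that a ramification is enough. Fix such a point and put $\Delta=\eta_1\cdots\eta_n$.

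\textit{Step 3. Rescaling.} Call a series in $\C\{\eta\}[1/\Delta][w]((t))$ \textit{admissible} if, for large $N$, the substitution $t=\Delta^N\xi$ takes it into $\C\{\xi,\eta,w\}[1/(\xi\Delta)]$. An admissible series of positive order becomes $\Delta^{-k}\xi\,G$ with $G$ convergent. After increasing $N$ by $k$, it lies in $\xi\,\C\{\xi,\eta,w\}$. Consequently admissible series of positive order may be substituted into convergent series. Also, an admissible series has an admissible inverse if its leading coefficient is a unit times some $\eta^\beta$. By Step 2 and (\ref{H}), $T^{-1}$ and $H$ are admissible.

If $\Lambda_i\neq0$, write its leading term as $\lambda_i(\eta)\eta^{-\beta_i}t^{-k_i}$, with $\lambda_i(0)\neq0$, and multiply row $i$ of (\ref{red}) by $\eta^{\beta_i}t^{k_i}$. Let $\mathbf w_0$ collect the unknowns with $\Lambda_i=0$, and let $\Theta_0$ be the corresponding block of $\Theta-MI$. For large $N$ we obtain
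\begin{equation}\label{resc}
\xi\d_\xi\mathbf w_0=\Theta_0(\eta)\mathbf w_0+\xi\widetilde{\mathbf H}_0,\qquad m_{(i)}\,\xi\d_\xi w_i=\lambda_i(\eta)w_i+\xi\widetilde H_i\quad(\Lambda_i\neq0),
\end{equation}
with $\widetilde H$ holomorphic at the origin and $m_{(i)}=\eta^{\beta_i}\Delta^{Nk_i}\xi^{k_i}$. For large $N$ these are monomials, and they are totally ordered by divisibility. This follows from the size of $N$ when the $k_i$ differ, and from Step 2 when they agree. We also take $N$ so large that $y^*$, $t^MT$ and $t^MT^{-1}$ become holomorphic. By Proposition \ref{props}(3) it suffices to sum $\hat w=\sum_{\nu\geq1}w_\nu(\eta)\xi^\nu$, whose coefficients lie in $\C\{\eta\}[1/\Delta]^l$.

\textit{Step 4. The Gevrey estimate.} The matrix $\Theta_0$ may have poles. By Step 2, each of its eigenvalues $\mu$ is either holomorphic or a unit divided by a nonconstant monomial. Choose $\nu_0>2+|\mu(0)|$ for all $\mu$ of the first kind. This number does not depend on $N$, so we may increase $N$ until the $w_\nu$ with $\nu<\nu_0$ are holomorphic. For each $\mu$ of the second kind, exclude the wall on which its leading term is positive. For any other direction, $|\nu-\mu|\geq1$ for all $\mu$ and all $\nu\geq\nu_0$ on a small polysector $V$. Since $\Theta_0$ is a Jordan matrix, $\|(\nu I-\Theta_0)^{-1}\|\leq l$ there. By (\ref{rec}) the $w_\nu$ extend holomorphically to $V$, and Lemma \ref{maillet} gives
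\begin{equation}\label{wgev}
|w_\nu|\leq CB^\nu\nu!\qquad\text{on }V.
\end{equation}

Under the hypothesis of (2), the formula $\hat w=t^MT^{-1}\hat z$ shows that the $w_\nu$ are holomorphic on a common polydisc. Apply Lemma \ref{maillet} instead on a small torus $|\eta_1|=\dots=|\eta_n|=r$, where $\Theta_0$ is bounded, with a larger $\nu_0$. By the maximum principle (\ref{wgev}) holds on the whole polydisc, and no wall has to be excluded in this step.

\textit{Step 5. Conclusion.} Choose $m_0=\Delta^k$ such that $m_0\Theta_0$ is holomorphic. Replace $\xi$ by $m_0\xi$, that is, $N$ by $N+k$. Then (\ref{wgev}) becomes (\ref{gev}). The new $m_{(i)}$ are still totally ordered, and are divisible by $\xi m_0$. Let $\m$ list their distinct values, or let $\m=(\xi m_0)$ if there are none. After multiplying its first equation by $m_0$, system (\ref{resc}) has the form (\ref{prep}). It satisfies (\ref{hyp}) off the walls $\arg m_{(i)}=\arg\lambda_i(0)$. Proposition \ref{core} gives (1), and together with Proposition \ref{props}(4) it gives (2).
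\end{proof}

\section{Applications and counterexamples}\label{App}

Two consequences are immediate. First, take any linear system $\e^qx^{p+1}\d y/\d x=A(x,\e)y$ with one parameter. Its formal normalizing matrix $\hat T$, multiplied by a power of $t$, solves a system of the form (\ref{HT}) and has coefficients meromorphic in a root of $\e$. So Theorem \ref{main} applies to it, even if $A(0,0)$ is nilpotent.

Second, let $Z=\sum\mu_kz_k\,\d/\d z_k$ with $\mu_k\in\N$, and consider the partial differential system $m_j(z)Z\mathbf y_j=\mathbf F_j(z,y)$, where $m_1\,|\cdots|\,m_h$ and $Zm_1\neq0$. The substitution $z_k=x^{\mu_k}\e_k$ turns it into (\ref{blocks}). Thus Theorem \ref{ordered} covers the versions with several levels of the equations in \cite{CM,Ca}, for rational weights.

The next statement does not mention summability. Its model is the equation $\e x^2y'=(1+x)y-x$. Here $y_{\nu+1}=(\nu\e-1)y_\nu$, so for $\e\neq0$ the solution converges exactly when $1/\e$ is a positive integer.

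\begin{teor}\label{conv}
In Theorem \ref{main} let $n=1$, let the $y_\nu$ be holomorphic on a common disc, and suppose $\hat y\notin\C\{x,\e\}^l$. Then there are $r,\kappa>0$ such that $\sum|\e|^\kappa<\infty$, where the sum runs over all $\e\in D_r^*$ for which $\hat y(\cdot,\e)$ converges.
\end{teor}

\begin{proof}
Use the variables $(\xi,\eta)$. By Theorem \ref{main}(2), for each value of $\arg\eta$ only finitely many values of $\arg\xi$ are excluded. So there are a sector $V$ around that value and finitely many sums, bounded and holomorphic on sets $S^{(k)}\times V$, such that the $S^{(k)}$ cover a punctured disc. For $\eta\in V$ the series converges if and only if these sums agree on the overlaps. In that case they define a holomorphic function on the disc, bounded independently of $\eta$. Choose finitely many such sectors $V$ which still cover a punctured disc after being narrowed slightly.

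Suppose the series converges for all $\eta$ in one of them. By the identity theorem the same holds in the adjacent sectors, and hence in all. Cauchy's inequalities then give $|y_\nu|\leq CA^\nu$ on a circle $|\e|=\text{const}$. By the maximum principle $\hat y$ converges, contrary to the hypothesis.

So in each $V$ the points of convergence are zeros of a bounded holomorphic function that is not identically zero. If $V$ has opening $\omega$, the Blaschke condition gives $\sum|\eta|^{\pi/\omega}<\infty$ for the small zeros in the narrowed sector.
\end{proof}

We now show that the chain condition in Theorem \ref{ordered} is sharp. The example also shows that the rescaling of $x$ in Theorem \ref{main} is necessary, since ramifications do not make an unbounded sum bounded.

\begin{teor}\label{sharp}
Let $n=1$ and let $m_1,\dots,m_h$ be distinct monomials divisible by $x$. Consider the systems (\ref{blocks}) for which all principal minors of $\d_yF(0)$ are nonzero. The following are equivalent:
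\begin{enumerate}
\item The $m_j$ are totally ordered by divisibility.
\item The formal solution of every such system is summable in some chain of monomials.
\item The formal solution of every such linear system is summable in at least one direction, in at least one chain.
\end{enumerate}
\end{teor}

\begin{proof}
Theorem \ref{ordered} shows that (1) implies (2), and (2) implies (3). Suppose (1) fails. After renumbering, $p_1<p_2$ and $q_1>q_2$. For $|\lambda|=|\mu|=1$ consider
\begin{equation}\label{ex}
m_1\d y_1=p_1\lambda(y_1-y_2),\qquad m_2\d y_2=p_2(\mu y_2-m_2).
\end{equation}
With $\phi_1=\lambda/m_1$ and $\phi_2=\mu/m_2$ it reads
$$d(e^{\phi_1}y_1)=e^{\phi_1}y_2\,d\phi_1,\qquad d(e^{\phi_2}y_2)=e^{\phi_2}\,d\phi_2/\phi_2.$$

\textit{Step 1. The sums for fixed $\e$.} By the classical theory \cite{Br,Lo}, the formal solution is multisummable with levels $p_1,p_2$, and the singular rays of level $p_j$ are among those where $\phi_j>0$. Let $Y(x)$ be the value at $x$ of the sum in direction $\arg x$, continued along that ray. Then
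$$Y_2=\int_0^\infty\frac{e^{-s}\,ds}{\phi_2-s}.$$
This function is bounded for $|\phi_2|\geq1$, and jumps by $\pm2\pi\ii e^{-\phi_2}$ across $\phi_2>0$. Across a ray singular only at level $p_2$, the jump of $Y_1$ is exponentially small of order $p_2$. Hence $e^{\phi_1}Y_1$ jumps there by $\pm2\pi\ii\int_0^xe^{\phi_1-\phi_2}d\phi_1$. On a fixed nonsingular ray with $\operatorname{Re}\phi_1<0$, we have $e^{\phi_1}Y_1=\int_0^xe^{\phi_1}Y_2\,d\phi_1=O(1)$.

\textit{Step 2. Growth as $\e\to0$.} Let $\alpha_j$ be the argument of $\phi_j$ in the direction $\theta$, and assume
\begin{equation}\label{open}
-\alpha<\alpha_1<0<\alpha_2<\alpha,
\end{equation}
with $\alpha$ small. Fix $0<r\leq1$ and $\arg\e=\theta_1$, and put $\beta=p_2/p_1>1$. Move $x$ counterclockwise on the circle $|x|=r$, from $\theta_0$ to a nonsingular ray where $\arg\phi_1$ is close to $-\pi$. No singular ray of level $p_1$ is met. On the rays of level $p_2$ that are met, $\phi_1$ has arguments $\psi_k=\alpha_1-(\alpha_2+2\pi k)/\beta$, $k=0,1,\dots$. These rays are parametrized by
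$$\phi_2=v^\beta,\qquad\phi_1=\rho e^{\ii\psi_k}v,\qquad v>0,\qquad\text{where }\rho=|\e|^{q_2/\beta-q_1}.$$
Integrate $d(e^{\phi_1}Y_1)$ along the arc, add the jumps, and extend the jump integrals to $|x|=\infty$. The arc and the added tails contribute $O(e^{2|\phi_1|})$. At $x=re^{\ii\theta_0}$ we get
$$e^{\phi_1}Y_1=2\pi\ii\sum_k\pm\mathcal J(\rho e^{\ii\psi_k})+O(e^{2|\phi_1|}),\qquad\mathcal J(z)=z\int_0^\infty e^{zv-v^\beta}dv.$$

The function $\mathcal J$ is entire, of order $\beta^*=\beta/(\beta-1)$ and finite type. So its indicator $\mathfrak h(\psi)=\limsup_{\rho\to\infty}\rho^{-\beta^*}\log|\mathcal J(\rho e^{\ii\psi})|$ is continuous. Laplace's method on the positive axis gives
$$\mathfrak h(0)>0,\qquad\mathfrak h(\psi)\leq\mathfrak h(0)\max\{\cos\psi,0\}^{\beta^*}.$$
For $k\geq1$ we have $-3\pi/2\leq\psi_k\leq-2\pi/\beta$. Hence, if $\alpha$ is small in terms of $\beta$, then $\mathfrak h(\psi_0)$ is positive and exceeds every $\mathfrak h(\psi_k)$ with $k\geq1$. Moreover
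$$\rho^{\beta^*}=|\e|^{-q_1-(q_1-q_2)/(\beta-1)}$$
grows faster than $|\phi_1|=r^{-p_1}|\e|^{-q_1}$. So $Y_1(re^{\ii\theta_0})$ is unbounded as $\e\to0$, for every $r$. By Proposition \ref{props}(1) and (2), the solution is not summable in direction $\theta$ in any chain.

\textit{Step 3. All directions.} As $\lambda$ and $\mu$ vary, the open sets (\ref{open}) cover the torus of directions. Take a finite subcover and the direct sum of the corresponding systems (\ref{ex}), and add the equations $m_j\d y=y$ for $j\geq3$. The linear part is triangular with nonzero diagonal, so (3) fails.
\end{proof}

\begin{nota}
With one level, the sums live on full monomial sectors. With two levels they need not extend to the intersection of two such sectors, which is why $V$ is narrow in Definition \ref{defsum}. Consider
$$x^2y_1'=y_1-x,\qquad\e x^2y_2'=y_2-\frac{xy_1}{1-y_1},$$
with the chain $(x,x\e)$. Let $\varphi$ be the Borel transform of $x\hat y_1/(1-\hat y_1)$. The Stokes automorphism sends $\hat y_1$ to $\hat y_1\pm2\pi\ii e^{-1/x}$ and commutes with analytic substitution \cite{Sa}. It therefore produces every exponential $e^{-k/x}$, $k\geq1$, so $\varphi$ is singular at each positive integer. For small $0<\theta_0<-\theta_1$, the sum of $\hat y_2$ is
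$$\int_0^{e^{\ii\theta_0}\infty}e^{-v/x}\frac{\varphi(v)}{1-\e v}\,dv.$$
When $\arg\e$ increases from $\theta_1$ to $0$, the pole crosses the path and adds the term $\pm2\pi\ii\,\e^{-1}\varphi(1/\e)e^{-1/(x\e)}$. This term is singular at every $\e=1/k$.
\end{nota}

\section{Further developments}\label{Further}

Theorem \ref{main} describes a solution where $|x|$ is smaller than a power of the parameters, that is, at the corner of the blown-up space through which $x=0$ passes. In the example of Theorem \ref{sharp}, the sums become large because of the saddle points of $\phi_1-\phi_2$, which lie in the region $|m_1|\asymp|m_2|$. We do not treat the other points of the exceptional divisor. It would be interesting to decide when the solution has different, bounded, sums there.

Another question concerns vector fields with irrational weights. Case (B) of Proposition \ref{step} takes place on sectors and does not use that the levels are integers. To apply it, one would need versions of Lemma \ref{start} and Proposition \ref{props} for generalized power series.

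\end{document}
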